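\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Exact solvability thresholds]
{Exact solvability thresholds for a semilinear\\ heat equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t-\Delta u=u^p$ on a Riemannian $N$-manifold with a nonnegative Radon measure $\mu$ as initial data. Assuming only completeness and a lower Ricci bound, we characterize the admissible measures up to a constant factor, for every $p>1$. For $p=1+2/N$ on noncollapsed manifolds we remove this factor: for every $\mu$, the threshold amplitude for local-in-time solvability is given exactly by the best constants in a linear inequality for the heat semigroup. As an application, we compute the critical coefficient of the optimal point singularity and prove existence at the critical value.
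\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
How singular the initial data of a superlinear parabolic equation may be depends on a competition between reaction and diffusion at small scales. We examine this competition for
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&u_t-\Delta u=u^p &&\mbox{ in }M\times(0,T),\\
&u(\,\cdot\,,0)=\mu &&\mbox{ in }M,
\end{aligned}
\right.
\end{equation}
where $p>1$, $(M,g)$ is a Riemannian $N$-manifold and $\mu$ is a nonnegative Radon measure. Our aim is a necessary condition and a sufficient condition which agree, including their constants. Put $p_F:=1+2/N$ and $q:=p/(p-1)$.

We begin with $M=\R^N$. Baras and Pierre \cite{BP85} gave an exact but implicit criterion for solvability, in the form of a family of nonlinear inequalities for test functions. Their work and that of Nguyen \cite{Ng23} lead to capacity conditions which are necessary with one constant and sufficient with a smaller one. For $p>p_F$, Diebou and Phuc \cite{DP26} recently found a space of distributions which is optimal for global existence, again up to a constant factor. Hisa and Ishige \cite{HI18} obtained sharp bounds for the mass of balls and identified the strongest admissible point singularities. For $p=p_F$ this singularity is
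\begin{equation}\label{eq:sing}
\gamma\,|x|^{-N}\bigl(\log(e+|x|^{-1})\bigr)^{-\frac N2-1},
\end{equation}
and there is $C_*\in(0,\infty)$ such that a local-in-time solution exists for $\gamma<C_*$ and does not exist for $\gamma>C_*$. Also for $p=p_F$, Torebek \cite{To26} constructed a positive solution with zero initial trace and found the explicit constants in its asymptotics. See \cite{BH24,HI24} for the Heisenberg group and for domains.

We turn to manifolds. The closest work is that of Takahashi and Yamamoto \cite{TY22}, who assume completeness, bounded sectional curvature and positive injectivity radius. They show that solvability forces
\begin{equation}\label{eq:TY}
\sup_{z\in M}\mu(B(z,\rho))\leq
\left\{
\begin{aligned}
&C\rho^{N-\frac2{p-1}} &&\mbox{ if }p\neq p_F,\\
&C(\log(e+\rho_T\rho^{-1}))^{-\frac N2} &&\mbox{ if }p=p_F,
\end{aligned}
\right.
\end{equation}
for $\rho$ up to a radius $\rho_T$ determined by $T$, the curvature and the injectivity radius. For $p\geq p_F$ this condition is not sufficient. Extending \cite{Ta16}, they show that the class
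\begin{equation}\label{eq:gap}
\sup_{z\in M}\mu(B(z,\rho))\leq c\rho^{N-\frac2{p-1}}(\log(e+\rho^{-1}))^{-\frac1{p-1}}
\end{equation}
contains inadmissible measures for every $c>0$, while any larger power of the logarithmic gain suffices for existence. They also point out that the value of $C_*$ is an open problem even in $\R^N$. For bounded data on more general spaces, see \cite{MP26}.

Our results are expressed through the heat semigroup $P_t$ and the least constant $\Lambda_T(\mu)\in[0,\infty]$ such that
\begin{equation}\label{eq:Lambda}
(p-1)\int_0^T\|P_t(f\mu)\|_{L^p(M)}^p\,dt\leq\Lambda_T(\mu)\int_M f^p\,d\mu
\quad\mbox{ for all Borel }f\geq0.
\end{equation}
Theorem \ref{th:nec} says that $\Lambda_T(\mu)\leq1$ is necessary on every manifold. Theorem \ref{th:suf} says that, under a lower Ricci bound, $\Lambda_T(\mu)+Cm_T(\mu)^{1/2}\leq1$ is sufficient, where $m_T(\mu)\leq C\Lambda_T(\mu)$ is a Morrey type quantity. Three consequences follow.

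First, solvability is characterized up to a constant for all $p>1$, by a condition involving only $\mu$ and the volumes of balls (Corollary \ref{cor:char}). No injectivity radius or upper curvature bound is needed, and \eqref{eq:TY} is recovered as a special case.

Second, if $m_T(\mu)\to0$ as $T\to0$, the threshold amplitude for local-in-time solvability is exactly $\lim_{T\to0}\Lambda_T(\mu)^{-1/(p-1)}$ (Corollary \ref{cor:exact}). On noncollapsed manifolds this formula holds for the whole class \eqref{eq:gap}, and for \emph{every} measure if $p=p_F$.

Third, the critical coefficient in \eqref{eq:sing} is
\begin{equation}\label{eq:Cstar}
C_*=\frac12\,\Gamma\Bigl(\frac N2\Bigr)N^{\frac N2}\Bigl(1+\frac2N\Bigr)^{\frac{N^2-2N-4}{4}}
\end{equation}
on all these manifolds, and a solution exists for $\gamma=C_*$ (Corollary \ref{cor:sing}). For instance, $C_*=1/2$ when $N=2$. This settles the above open problem for $p=p_F$. We do not determine the corresponding coefficient for $p>p_F$. To our knowledge, the second and third results are new also for $M=\R^N$.

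Several ingredients are borrowed. In $\R^N$, Theorem \ref{th:nec} is the dual form of the inequality obtained by inserting $q$-th powers into the criterion of \cite{BP85}; we prove it by a relative entropy computation in the spirit of \cite{MMP05}. The link between superlinear equations and weighted norm inequalities is classical \cite{KV99}, and so is the dyadic Carleson embedding theorem \cite{COV04}. We also use Hamilton's gradient estimate \cite{Ha93} and an averaging argument from \cite[Lemma 4.2]{TY22}. The new point is Proposition \ref{pr:key}. There we test the equation with $(1-\beta t|\nabla\log\psi|^2)\psi^q$, where $\psi$ solves an adjoint equation. By Bochner's formula, the correction absorbs the gradient term which is otherwise responsible for the loss of a constant.

Section \ref{sec:main} contains the statements. The necessary conditions are derived in Section \ref{sec:nec}, the existence theorems in Section \ref{sec:sharp} and the corollaries in Section \ref{sec:cor}. Appendix \ref{sec:app} records the standard geometric estimates that we use.

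\section{Main results}\label{sec:main}

\subsection{Notation}
Throughout, $M$ is connected, has no boundary and has dimension $N\geq1$. We denote by $d$ the distance, by $B(z,r)$ the open balls, by $|A|$ the volume of $A$ and by $\|\cdot\|_r$ the norm of $L^r(M,dV_g)$. The minimal heat kernel is $K$, and $P_t\nu(x):=\int_MK(x,y,t)\,d\nu(y)$. Functions are identified with measures through $dV_g$. We use the following hypotheses only where stated.
\begin{itemize}
\item[(R)] $M$ is complete and $\Ric\geq-(N-1)\kappa g$ for some $\kappa\geq0$.
\item[(V)] $v_0:=\inf_{z\in M}|B(z,1)|>0$.
\end{itemize}
Both hold under the assumptions of \cite{TY22}. Unless we say otherwise, $C$ and $c$ are positive constants depending only on $N$ and $p$.

\begin{definition}
A solution of \eqref{eq:main} in $M\times[0,T)$ is a nonnegative $u\in C^{2,1}(M\times(0,T))$ which satisfies the equation and for which $\int_M\zeta u(t)\,dV_g\to\int_M\zeta\,d\mu$ as $t\to0$, for every compactly supported continuous $\zeta$. We call $\mu$ \emph{admissible} if a solution exists for some $T>0$.
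\end{definition}

Besides $\Lambda_T(\mu)$, we use
\begin{align*}
m_T(\mu)&:=\sup_{z\in M}\ \sup_{0<r\leq\sqrt T}r^2\Bigl(\frac{\mu(B(z,r))}{|B(z,r)|}\Bigr)^{p-1},\\
\cI_T(\mu)&:=\sup_A\frac1{\mu(A)}\int_A\int_0^{\sqrt T}\Bigl(\frac{\mu(A\cap B(x,r))}{|B(x,r)|}\Bigr)^{p-1}r\,dr\,d\mu(x),
\end{align*}
where $A$ ranges over Borel sets with $0<\mu(A)<\infty$. These quantities are nondecreasing in $T$ and homogeneous of degree $p-1$ in $\mu$. We write $\Lambda_0$ and $m_0$ for the limits as $T\to0$. By monotone convergence, it is enough to test \eqref{eq:Lambda} with bounded, compactly supported $f$. If \eqref{eq:Lambda} holds for $\mu$, it holds for $\theta\mu$ whenever $\theta$ is a function with $0\leq\theta\leq1$: apply it to $\theta f$. Both remarks persist when a weight is inserted in the time integral.

\subsection{Statements of main results}
The necessary condition requires no geometric hypothesis.

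\begin{theorem}\label{th:nec}
Let $p>1$ and $0<T<\infty$. Every nonnegative $u\in C^{2,1}(M\times(0,T))$ with $u_t-\Delta u=u^p$ is a solution of \eqref{eq:main} for a unique Radon measure $\mu$, and
\[
\Lambda_T(\mu)\leq1.
\]
\end{theorem}

\begin{remark}
If $M$ is closed and $\mu=a\,dV_g$ with a constant $a>0$, then $\Lambda_T(\mu)=(p-1)a^{p-1}T$. This equals $1$ exactly at the blow-up time of the spatially constant solution.
\end{remark}

The next two theorems are converses with the same constant $1$.

\begin{theorem}\label{th:suf}
Let $p>1$. There is $C_\sharp>0$ depending only on $N$ and $p$ with the following property. If \textup{(R)} holds, $0<T<\infty$, $\kappa T\leq1$ and
\[
\Lambda_T(\mu)+C_\sharp\,m_T(\mu)^{\frac12}\leq1,
\]
then \eqref{eq:main} has a solution in $M\times[0,T)$.
\end{theorem}

\begin{theorem}\label{th:cri}
Let $p=p_F$ and assume \textup{(R)} and \textup{(V)}. There is $C_\flat>0$ depending only on $N$, $\kappa$ and $v_0$ such that $\mu$ is admissible whenever, for some $T\in(0,1)$,
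\begin{equation}\label{eq:cri}
(p-1)\int_0^T\Bigl(1+\frac{C_\flat}{\log(1/t)}\Bigr)\|P_t(f\mu)\|_p^p\,dt\leq\int_Mf^p\,d\mu
\quad\mbox{ for all Borel }f\geq0.
\end{equation}
\end{theorem}

Up to constants, $\Lambda_T(\mu)$ can be computed without the heat kernel.

\begin{theorem}\label{th:geo}
Let $p>1$, assume \textup{(R)}, and let $0<T<\infty$ with $\kappa T\leq1$. Then
\[
C^{-1}\cI_T(\mu)\leq\Lambda_T(\mu)\leq C\cI_T(\mu),\qquad m_T(\mu)\leq C\Lambda_T(\mu),
\]
and for $z\in M$ and $0<\rho\leq\sqrt T$,
\begin{equation}\label{eq:ball}
\mu(B(z,\rho))^{p-1}\int_{\rho^2/2}^T|B(z,\sqrt t)|^{1-p}\,dt\leq C\Lambda_T(\mu).
\end{equation}
\end{theorem}

\begin{remark}
Since $|B(z,\sqrt t)|\leq Ct^{N/2}$, Theorem \ref{th:nec} and \eqref{eq:ball} give \eqref{eq:TY} under (R) alone, with $\rho_T$ replaced by $\min\{\sqrt T,\kappa^{-1/2}\}$. Thus they contain \cite[Theorem 2.1]{TY22}.
\end{remark}

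\subsection{Corollaries}

\begin{corollary}\label{cor:char}
Let $p>1$, assume \textup{(R)}, and let $0<T<\infty$ with $\kappa T\leq1$. For the solvability of \eqref{eq:main} in $M\times[0,T)$, the condition $\cI_T(\mu)\leq C$ is necessary and the condition $\cI_T(\mu)\leq c$ is sufficient.
\end{corollary}

In particular, it suffices that $\int_0^{\sqrt T}(\mu(B(x,r))/|B(x,r)|)^{p-1}r\,dr\leq c$ for all $x$. This includes the growth conditions of \cite[Theorems 2.2 and 2.5]{TY22}, the latter with a constant depending on the power of the logarithm.

\begin{corollary}\label{cor:exact}
Assume \textup{(R)} and one of the following:
\begin{itemize}
\item[(i)] $p>1$ and $m_0(\mu)=0$.
\item[(ii)] $p=p_F$, \textup{(V)} holds, and $\mu$ is arbitrary.
\end{itemize}
Then
\[
\sup\{\gamma\geq0;\ \gamma\mu\mbox{ is admissible}\}=\Lambda_0(\mu)^{-\frac1{p-1}}\in[0,\infty].
\]
\end{corollary}

Under (R) and (V), every measure satisfying \eqref{eq:gap} for small $\rho$ falls under (i).

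\begin{corollary}\label{cor:sing}
Let $p=p_F$, assume \textup{(R)} and \textup{(V)}, and fix $z_0\in M$. Define $C_*$ by \eqref{eq:Cstar} and put
\[
U(x):=d(z_0,x)^{-N}\bigl(\log(e+d(z_0,x)^{-1})\bigr)^{-\frac N2-1}.
\]
\begin{itemize}
\item[(i)] If $\mu\leq(C_*U+A)\,dV_g$ for some constant $A\geq0$, then $\mu$ is admissible.
\item[(ii)] If $\mu\geq\gamma U\,dV_g$ near $z_0$ for some $\gamma>C_*$, then $\mu$ is not admissible.
\end{itemize}
\end{corollary}

\section{Necessary conditions}\label{sec:nec}
We write $H:=\partial_t-\Delta$.

\begin{proof}[Proof of Theorem \ref{th:nec}]
Fix $x_1\in M$ and $t_1\in(0,T)$. By \eqref{eq:min}, $u(x_1,t_1)\geq P_{t_1-t}u(t)(x_1)$ for $t<t_1$. As $K$ is positive and continuous, the integral of $u(t)$ over any compact set stays bounded as $t\to0$. For $0\leq\zeta\in C_0^\infty(M)$, it follows that
\[
\frac d{dt}\int_M\zeta u\,dV_g\geq-\int_M|\Delta\zeta|u\,dV_g
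\]
is bounded below near $t=0$. Hence $\int_M\zeta u(t)\,dV_g$ converges as $t\to0$. Uniform approximation and the Riesz representation theorem give the unique initial trace $\mu$. If $\zeta$ is a cutoff function with values in $[0,1]$, then $u(t+\tau)\geq P_t(\zeta u(\tau))$. Letting $\tau\to0$ and then $\zeta\uparrow1$, we get $u(t)\geq P_t\mu$. We may assume $\mu\neq0$, so that $u>0$.

Let $f\geq0$ be bounded and compactly supported, with $f\mu\neq0$. Let $\Omega$ be a smooth precompact domain containing its support ($\Omega=M$ if $M$ is closed), with Dirichlet heat semigroup $P^\Omega_t$. Put
\[
v:=P_t^\Omega(f\mu),\qquad \theta:=v/u,\qquad z:=v^pu^{1-p}.
\]
In $\Omega\times(0,T)$ we compute
\[
Hz=p\theta^{p-1}Hv-(p-1)\theta^pHu-p(p-1)u\theta^{p-2}|\nabla\theta|^2\leq-(p-1)v^p.
\]
Since $p>1$, $z$ is $C^1$ up to $\partial\Omega$ and $\nabla z=0$ there. Integrating over inner parallel domains and passing to the limit, we obtain
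\[
(p-1)\int_\tau^T\int_\Omega v^p\,dV_g\,dt\leq\int_\Omega z(\tau)\,dV_g
\qquad(0<\tau<T).
\]
By H\"older's inequality, $v^p\leq P_t^\Omega(f^p\mu)(P_t^\Omega\mu)^{p-1}\leq P_t^\Omega(f^p\mu)\,u^{p-1}$. So the right-hand side is at most $\int_Mf^p\,d\mu$. Now let $\tau\to0$ and $\Omega\uparrow M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geo}, lower bounds for $\Lambda_T$]
Take $f=\mathbf 1_{B(z,\rho)}$ and $\rho^2/2<t<T$. By \eqref{eq:vol} and \eqref{eq:gauss},
\[
P_t(f\mu)\geq c\,\mu(B(z,\rho))\,|B(z,\sqrt t)|^{-1}\quad\mbox{ on }B(z,\sqrt t).
\]
Substituting this into \eqref{eq:Lambda} gives \eqref{eq:ball}. Keeping only $t<\rho^2$ in \eqref{eq:ball} gives $m_T(\mu)\leq C\Lambda_T(\mu)$.

Next take $f=\mathbf 1_A$, $\nu=f\mu$ and $t=r^2<T$. Again $P_t\nu\geq c\,\nu(B(x,r))/|B(x,r)|$ on $B(x,r)$. By the symmetry of $K$ and one more use of \eqref{eq:gauss},
\[
\|P_t\nu\|_p^p=\int_MP_t\bigl((P_t\nu)^{p-1}\bigr)\,d\nu\geq c\int_A\Bigl(\frac{\nu(B(x,r))}{|B(x,r)|}\Bigr)^{p-1}d\mu(x).
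\]
Integration in $t$ yields $\cI_T(\mu)\leq C\Lambda_T(\mu)$.
\end{proof}

Suppose in addition that $p=p_F$, (V) holds and $T\leq1$. Then $|B(z,r)|$ is comparable to $r^N$ for $r\leq1$, and \eqref{eq:ball} implies
\begin{equation}\label{eq:mlog}
m_t(\mu)\leq\frac{C(N,\kappa,v_0)\,\Lambda_T(\mu)}{\log(2T/t)}\qquad(0<t\leq T).
\end{equation}

\section{Sharpness of necessary conditions}\label{sec:sharp}
In this section we assume (R) and $\kappa T\leq1$.

\subsection{Estimates of the linear part}

\begin{lemma}\label{lem:lin}
Let $\kappa r^2\leq1$, let $\{x_j\}$ be an $r/16$-separated set, and let $\{Q_j\}$ be a Borel partition of $M$ with $Q_j\subset B(x_j,r/4)$. For $r^2/4\leq t\leq r^2$ and any nonnegative Radon measure $\nu$,
\[
\|P_t\nu\|_\infty\leq C\sup_j\frac{\nu(Q_j)}{|B(x_j,r)|},\qquad
\|P_t\nu\|_p^p\leq C\sum_j\frac{\nu(Q_j)^p}{|B(x_j,r)|^{p-1}}.
\]
In particular,
\begin{equation}\label{eq:lin}
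t\|P_t\mu\|_\infty^{p-1}\leq Cm_t(\mu)\qquad(0<t\leq T).
\end{equation}
\end{lemma}

\begin{proof}
The balls $B_j:=B(x_j,r/32)$ are disjoint, and $|B_j|\geq c|B(x_j,r)|$. Averaging the Harnack inequality \eqref{eq:harnack} over $y'\in B_j$, we find
\[
P_t\nu\leq CP_{2t}\Bigl(\sum_j\nu(Q_j)|B_j|^{-1}\mathbf 1_{B_j}\Bigr).
\]
Both estimates follow, since $P_{2t}$ is a contraction on $L^\infty$ and $L^p$. For \eqref{eq:lin}, take $r=\sqrt t$ and a maximal separated set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geo}, upper bound for $\Lambda_T$]
Fix $n\geq1$. For $0\leq k\leq n$ let $r_k:=2^{-k}\sqrt T$, and let $X_k$ be a maximal $r_k/16$-separated set. Assign each point of $M$, measurably, to a point of $X_n$ at distance less than $r_n/16$. Assign each point of $X_{k+1}$ to a point of $X_k$ at distance less than $r_k/16$. This produces nested partitions of $M$ in which a cell $Q$ of generation $k$ lies in $B(x_Q,r_k/8)$, with $x_Q\in X_k$. Discard the cells with $\mu(Q)=0$ and put
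\[
a_Q:=r_k^2\,\mu(Q)^p\,|B(x_Q,r_k)|^{1-p}.
\]
Write $Q\preceq R$ if $Q$ is $R$ or one of its descendants. In that case, for $x\in Q$ and $r_k/2<r<r_k$, we have $Q\subset R\cap B(x,r)$ and $|B(x,r)|\leq C|B(x_Q,r_k)|$. Hence $\sum_{Q\preceq R}a_Q\leq C\cI_T(\mu)\mu(R)$.

The dyadic Carleson embedding theorem (see \cite{COV04}; it follows from Doob's maximal inequality) states that a bound $\sum_{Q\preceq R}a_Q\leq A\mu(R)$ for all $R$ implies
\[
\sum_Qa_Q\Bigl(\frac1{\mu(Q)}\int_Qf\,d\mu\Bigr)^p\leq q^pA\int_Mf^p\,d\mu.
\]
By Lemma \ref{lem:lin}, the left-hand side is at least $c\int_{r_n^2/4}^T\|P_t(f\mu)\|_p^p\,dt$. Let $n\to\infty$.
\end{proof}

We shall use \eqref{eq:Lambda} in dual form. Suppose that $\omega>0$ and
\[
(p-1)\int_0^T\omega(t)\|P_t(f\mu)\|_p^p\,dt\leq\int_Mf^p\,d\mu\quad\mbox{ for all }f\geq0.
\]
Then the symmetry of $K$ and H\"older's inequality give, for all $G\geq0$,
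\begin{equation}\label{eq:dual}
\int_M\Bigl(\int_0^TP_tG(t)\,dt\Bigr)^qd\mu\leq(p-1)^{1-q}\int_0^T\omega(t)^{1-q}\|G(t)\|_q^q\,dt.
\end{equation}

\subsection{Approximate solutions}
Let $0<m_T(\mu)<\infty$, so that $P_t\mu$ is bounded for each $t>0$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\delta>0$ let $u=u_\delta$ solve
\begin{equation}\label{eq:app}
u(t)=P_t\mu+\int_0^tP_{t-s}(Wu)(s)\,ds,\qquad W:=\chi(t/\delta)\,u^{p-1}.
\end{equation}
Thus $u=P_t\mu$ for $t\leq\delta$. Picard iteration in $L^\infty$ continues $u$ up to a maximal time $T_\delta>\delta$, and $\|u(t)\|_\infty\to\infty$ as $t\to T_\delta$ if $T_\delta<\infty$. The function $u$ is positive and smooth, and it increases as $\delta$ decreases. By \eqref{eq:grad} and \eqref{eq:cont}, $\nabla u$ is bounded on compact time intervals in $(0,T_\delta)$ and $\|u(t)\|_\infty$ is continuous in $t$.

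\begin{lemma}\label{lem:limit}
Let $0<\tau\leq T$. Suppose that $T_\delta>\tau$ for all $\delta$, and that $t\|u_\delta(t)\|_\infty^{p-1}$ is bounded on $(0,\tau)$ uniformly in $\delta$. Then \eqref{eq:main} has a solution in $M\times[0,\tau)$.
\end{lemma}

\begin{proof}
The monotone limit $u$ satisfies $u(t)=P_t\mu+\int_0^tP_{t-s}u(s)^p\,ds$ at every point. It is locally bounded, hence classical for $t>0$. Let $\zeta$ be continuous with compact support, $x_1\in M$ and $s_0:=\tau/5$. Then $|\zeta|\leq C'K(x_1,\cdot,s_0)$ for some $C'$. By \eqref{eq:harnack},
\[
|P_{t-s}\zeta|\leq C'K(x_1,\cdot,s_0+t-s)\leq CC'K(x_1,\cdot,4s_0-s)\qquad(0\leq s\leq t\leq s_0).
\]
Since $u(x_1,4s_0)<\infty$, dominated convergence applies to both terms on the right of
\[
\int_M\zeta u(t)\,dV_g=\int_MP_t\zeta\,d\mu+\int_0^t\int_M(P_{t-s}\zeta)\,u(s)^p\,dV_g\,ds.
\]
As $t\to0$, they tend to $\int_M\zeta\,d\mu$ and $0$, respectively.
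\end{proof}

\subsection{An a priori inequality}

\begin{proposition}\label{pr:key}
There are $\sigma,\eps_0,c_0,c_1\in(0,1)$ and $C_0\in(0,1/\eps_0]$, depending only on $N$ and $p$, with the following property. Let $u=u_\delta$, $0<t_0<T_\delta$ and $\kappa t_0\leq c_0$. Let $\eps:(0,t_0]\to(0,\eps_0]$ be continuous and nondecreasing, and suppose that
\begin{equation}\label{eq:touch}
t\|u(t)\|_\infty^{p-1}\leq\eps(t)\quad\mbox{ for }0<t\leq t_0,\mbox{ with equality at }t=t_0.
\end{equation}
Then there are $x_0\in M$ and a nonnegative $G\in L^q(M\times(0,t_0))$ such that, with $w_s:=\exp(-\sigma d(x_0,\cdot)/\sqrt s)$,
\begin{multline}\label{eq:key}
c_1\Bigl(\frac{\eps(t_0)}{t_0}\Bigr)^{q-1}|B(x_0,\sqrt{t_0})|
+(p-1)^{1-q}\int_0^{t_0}(1-C_0\eps(t))\|G(t)\|_q^q\,dt\\
\leq\int_M\Bigl(P_{t_0}w_{t_0}+\int_0^{t_0}P_tG(t)\,dt\Bigr)^qd\mu.
\end{multline}
Moreover,
\begin{equation}\label{eq:w}
\|w_s\|_q^q\leq C|B(x_0,\sqrt s)|\quad\mbox{ whenever }\kappa s\leq c_0.
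\end{equation}
\end{proposition}

\begin{proof}
We require $Nc_0\leq1$ and $N\sqrt{c_0}\leq\sigma/2$. Then \eqref{eq:w} follows by summing over annuli of width $\sqrt s$ and using \eqref{eq:vol}. The constants in \eqref{eq:gradu}, \eqref{eq:gradW} and \eqref{eq:E} below do not depend on $\sigma$, $\eps_0$ or $c_0$.

\emph{Step 1: the gradient of $u$.} We claim that
\begin{equation}\label{eq:gradu}
|\nabla u^{\frac{p-1}2}|^2\leq C\eps(t)t^{-2}\qquad(0<t\leq t_0).
\end{equation}
Fix $t_1\leq t_0$ and $\theta>0$. On $M\times[t_1/2,t_1]$ we have $u\leq S:=(2\eps(t_1)/t_1)^{q-1}$. Put $\tilde u:=u+\theta$ and $J:=|\nabla u|^2/\tilde u$. Since $H\tilde u=Wu\geq0$ and $\nabla(Wu)=pW\nabla u$, Bochner's formula gives
\[
HJ\leq(2pW+2N\kappa)J\leq\lambda J,\qquad\lambda:=(4p+2)/t_1.
\]
Also $H\bigl(\tilde u\log(e(S+\theta)/\tilde u)\bigr)\geq J$. Therefore
\[
Y:=(t-t_1/2)e^{-\lambda(t-t_1/2)}J-\tilde u\log(e(S+\theta)/\tilde u)
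\]
satisfies $HY\leq0$. It is bounded above and nonpositive at $t=t_1/2$, so $Y\leq0$. Letting $\theta\to0$, we get $|\nabla\log u|^2\leq Ct_1^{-1}\log(eS/u)$ at time $t_1$. As $u^{p-1}\log(eS/u)\leq CS^{p-1}$, the claim follows. In turn, \eqref{eq:gradu} and $0\leq\chi\leq1$ imply
\begin{equation}\label{eq:gradW}
t^2|\nabla W|^2\leq C\eps(t)W,\qquad|\nabla W|\leq C\eps_0t^{-\frac32}.
\end{equation}

Choose $x_0$ with $t_0u(x_0,t_0)^{p-1}\geq\eps(t_0)/4$, and write $w:=w_{t_0}$. By \eqref{eq:gradu}, $t_0u(t_0)^{p-1}\geq\eps(t_0)/16$ on $B(x_0,c\sqrt{t_0})$. Hence, for a suitable $c_1$,
\begin{equation}\label{eq:mass}
\frac12\int_Mu(t_0)w^q\,dV_g\geq c_1\Bigl(\frac{\eps(t_0)}{t_0}\Bigr)^{q-1}|B(x_0,\sqrt{t_0})|.
\end{equation}

\emph{Step 2: the adjoint equation.} Let $L:=-\partial_t-\Delta$. The potential $W$ is smooth and bounded on $M\times[0,t_0]$, and it vanishes near $t=0$. Let $\psi$ be the bounded solution of
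\begin{equation}\label{eq:psi}
\psi(t)=P_{t_0-t}w+\int_t^{t_0}P_{s-t}G(s)\,ds,\qquad G:=(p-1)W\psi.
\end{equation}
Then $\psi$ is positive and smooth on $M\times[0,t_0)$, and $L\psi=(p-1)W\psi$. Moreover $\psi(t)$ is at most a constant times $P_{t_0-t}w$. So $\psi$ and $G$ belong to $L^q(M\times(0,t_0))$ by \eqref{eq:w}.

Put $h:=\log\psi$ and $E:=|\nabla h|^2$. Replace the time integral in the Feynman--Kac formula for $\psi(t)$ by Riemann sums of mesh $\tau$. This shows that $\psi(t)$ is a pointwise limit of functions obtained from $w$ by alternately multiplying by $e^{(p-1)\tau W(s_j)}$ and applying $P_\tau$. The first operation increases the Lipschitz constant of the logarithm by at most $(p-1)\tau\|\nabla W(s_j)\|_\infty$. By \eqref{eq:grad}, the second multiplies it by at most $e^{N\kappa\tau}$. Thus
\begin{equation}\label{eq:E}
E^{\frac12}\leq e^{N\kappa t_0}\Bigl(\frac\sigma{\sqrt{t_0}}+C\eps_0\int_t^{t_0}s^{-\frac32}ds\Bigr)\leq\frac{C(\sigma+\eps_0)}{\sqrt t}.
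\end{equation}
Let $\beta:=2q(q-1)$. We fix $\sigma$ and $\eps_0$, and then $c_0$, so small that
\begin{equation}\label{eq:small}
\beta tE\leq\frac12,\qquad t\bigl(pW+2(q-1)^2E+2N\kappa\bigr)\leq\frac14.
\end{equation}

\emph{Step 3: a corrected test function.} From $Lh=E+(p-1)W$ and Bochner's formula,
\begin{align*}
L\psi^q&=(pW-q(q-1)E)\psi^q,\\
LE&\leq2\langle\nabla h,\nabla E\rangle-2|\nabla^2h|^2+2N\kappa E+2(p-1)E^{\frac12}|\nabla W|.
\end{align*}
We have $L(\psi^qE)=EL\psi^q+\psi^qLE-2q\psi^q\langle\nabla h,\nabla E\rangle$. Since $|\langle\nabla h,\nabla E\rangle|\leq2E|\nabla^2h|$,
\[
-2(q-1)\langle\nabla h,\nabla E\rangle-2|\nabla^2h|^2\leq2(q-1)^2E^2.
\]
Consequently,
\[
L(\psi^qE)\leq\psi^q\Bigl[\bigl(pW+2(q-1)^2E+2N\kappa\bigr)E+2(p-1)E^{\frac12}|\nabla W|\Bigr].
\]
Define $\Phi:=(1-\beta tE)\psi^q$. By \eqref{eq:small}, $\psi^q/2\leq\Phi\leq\psi^q$ and
\begin{align*}
L\Phi&=L\psi^q+\beta\psi^qE-\beta tL(\psi^qE)\\
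&\geq\psi^q\Bigl[pW+\frac\beta4E-2\beta(p-1)tE^{\frac12}|\nabla W|\Bigr]
\geq\psi^q\bigl[pW-4\beta(p-1)^2t^2|\nabla W|^2\bigr].
\end{align*}
By \eqref{eq:gradW}, there is $C_0$, independent of $\eps_0$, such that
\[
L\Phi\geq W\Phi+R,\qquad R:=(p-1)(1-C_0\eps(t))W\psi^q.
\]
We decrease $\eps_0$ so that $C_0\eps_0\leq1$. Then $R\geq0$.

\emph{Step 4: duality.} Let $t_1<t_0$. Applying \eqref{eq:min} in reversed time, we have
\[
\tilde\Phi(t):=P_{t_1-t}\Phi(t_1)+\int_t^{t_1}P_{s-t}(W\Phi+R)(s)\,ds\leq\Phi(t)\qquad(0\leq t\leq t_1).
\]
By \eqref{eq:app} and Tonelli's theorem,
\[
\int_Mu(t_1)\Phi(t_1)\,dV_g+\int_0^{t_1}\!\!\int_Mu(W\Phi+R)\,dV_g\,dt
=\int_M\tilde\Phi(0)\,d\mu+\int_0^{t_1}\!\!\int_MWu\tilde\Phi\,dV_g\,dt.
\]
The integral of $Wu\Phi$ is finite, because $Wu$ is bounded and $\psi\in L^q$. We cancel it and let $t_1\to t_0$. Fatou's lemma gives
\[
\frac12\int_Mu(t_0)w^q\,dV_g+\int_0^{t_0}\!\!\int_MuR\,dV_g\,dt\leq\int_M\psi(0)^q\,d\mu.
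\]
Finally, $W^{q-1}\leq u$ implies $uR\geq(p-1)^{1-q}(1-C_0\eps(t))G^q$. Together with \eqref{eq:mass} and \eqref{eq:psi}, this proves \eqref{eq:key}.
\end{proof}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{th:suf}]
We may assume $\mu\neq0$. Put $m:=m_T(\mu)$ and $\eta:=C_\sharp m^{1/2}$, so that $0<\eta\leq1$ and $\Lambda_T(\mu)\leq1-\eta$. Fix $c_2>0$, depending only on $N$ and $p$, with
\[
c_2\leq\eps_0,\qquad 2C_0c_2\leq\min\{1,q-1\},\qquad2(p-1)c_2\leq c_0.
\]
We claim that, if $C_\sharp$ is large, then for every $\delta$,
\begin{equation}\label{eq:claim}
t\|u_\delta(t)\|_\infty^{p-1}<c_2\eta\quad\mbox{ for }t\in(0,T_\delta)\cap(0,c_0T].
\end{equation}
For small $t$ this follows from \eqref{eq:lin}, since $m\leq\eta/C_\sharp^2$. If it fails, the first time $t_0$ of failure satisfies \eqref{eq:touch} with $\eps\equiv c_2\eta$. Let $x_0$ and $G$ be given by Proposition \ref{pr:key}, and put
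\[
X:=(p-1)^{1-q}\int_0^{t_0}\|G(t)\|_q^q\,dt<\infty.
\]
By Jensen's inequality, \eqref{eq:lin} and \eqref{eq:w},
\[
\int_M(P_{t_0}w_{t_0})^q\,d\mu\leq\int_Mw_{t_0}^q\,P_{t_0}\mu\,dV_g\leq C\Bigl(\frac m{t_0}\Bigr)^{q-1}|B(x_0,\sqrt{t_0})|.
\]
We use the convexity inequality $(a+b)^q\leq(1-\eta/2)^{1-q}a^q+(\eta/2)^{1-q}b^q$, and \eqref{eq:dual} with $\omega=1/\Lambda_T(\mu)$. Since $\Lambda_T(\mu)\leq(1-\eta/2)^2$, the right-hand side of \eqref{eq:key} is at most
\[
\Bigl(1-\frac\eta2\Bigr)^{q-1}X+C\Bigl(\frac m{\eta t_0}\Bigr)^{q-1}|B(x_0,\sqrt{t_0})|.
\]
By the choice of $c_2$, $(1-\eta/2)^{q-1}\leq1-C_0c_2\eta$. So the terms containing $X$ can be dropped from \eqref{eq:key}, and we are left with $c_2\eta\leq Cm/\eta=C\eta/C_\sharp^2$. This is false for large $C_\sharp$, which proves \eqref{eq:claim}.

Hence $T_\delta>c_0T$ and $\|u_\delta(c_0T)\|_\infty^{p-1}\leq c_2/(c_0T)$. Since $2(p-1)c_2\leq c_0$, comparison with $y'=y^p$ shows that $T_\delta>T$ and $\|u_\delta(t)\|_\infty^{p-1}\leq2c_2/(c_0T)$ on $[c_0T,T]$. Lemma \ref{lem:limit} completes the proof.
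\end{proof}

\subsection{The case $p=p_F$}
From now on $\ell(t):=\log(1/t)$. For $p=p_F$ we have $q-1=N/2$.

\begin{proof}[Proof of Theorem \ref{th:cri}]
Here constants may also depend on $\kappa$ and $v_0$. We may assume $\mu\neq0$ and, decreasing $T$, that $\kappa T\leq c_0$. By \eqref{eq:cri}, $\Lambda_T(\mu)\leq1$. So \eqref{eq:mlog} and \eqref{eq:lin} give $t\|P_t\mu\|_\infty^{p-1}\leq C/\ell(t)$ for $t\leq T^2$.

Let $A$ be a large constant, to be fixed independently of $T$ and $\mu$, and set
\[
\eps(t):=\frac A{\ell(t)},\qquad C_\flat:=\frac{C_0A}{1-2^{1-q}},\qquad\omega(t):=1+\frac{C_\flat}{\ell(t)}.
\]
Take $\tau\leq T^2$ with $\eps(\tau)\leq\eps_0$ and $\ell(\tau)\geq C_\flat$. By convexity, $(1+x)^{1-q}\leq1-(1-2^{1-q})x$ on $[0,1]$. Thus
\begin{equation}\label{eq:omega}
\omega(t)^{1-q}\leq1-C_0\eps(t)\qquad(0<t\leq\tau).
\end{equation}
We show that $t\|u_\delta(t)\|_\infty^{p-1}<\eps(t)$ on $(0,T_\delta)\cap(0,\tau]$. Then $T_\delta>\tau$, and Lemma \ref{lem:limit} applies.

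The inequality holds for small $t$ if $A$ is large. Suppose that it first fails at $t_0$, and take $x_0$ and $G$ from Proposition \ref{pr:key}. Note that $\sqrt{t_0}\leq T$. For $t_0<t<\sqrt{t_0}$, the lower bound in \eqref{eq:gauss} gives $P_{t-t_0}w_t\geq c_3w_t\geq c_3w_{t_0}$ with $c_3=c_3(N)>0$. Extend $G$ by
\[
G(t):=\frac{2w_t}{c_3\,t\,\ell(t_0)}\quad(t_0<t<\sqrt{t_0}),\qquad G(t):=0\quad(t\geq\sqrt{t_0}).
\]
Since $\int_{t_0}^{\sqrt{t_0}}dt/t=\ell(t_0)/2$, we have $P_{t_0}w_{t_0}\leq\int_{t_0}^TP_tG(t)\,dt$. By \eqref{eq:w} and \eqref{eq:vol},
\[
\int_{t_0}^T\|G(t)\|_q^q\,dt\leq C\ell(t_0)^{-q}\int_{t_0}^{\sqrt{t_0}}t^{\frac N2-q}\,dt\leq C\ell(t_0)^{-\frac N2}.
\]
Now \eqref{eq:dual}, \eqref{eq:omega} and $\omega\geq1$ bound the right-hand side of \eqref{eq:key} by
\[
(p-1)^{1-q}\int_0^{t_0}(1-C_0\eps(t))\|G(t)\|_q^q\,dt+C\ell(t_0)^{-\frac N2}.
\]
The first term cancels. As $|B(x_0,\sqrt{t_0})|\geq ct_0^{N/2}$, we obtain $(A/\ell(t_0))^{N/2}\leq C\ell(t_0)^{-N/2}$ with $C$ independent of $A$. This is false for large $A$.
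\end{proof}

\section{Proofs of corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:char}]
Necessity follows from Theorems \ref{th:nec} and \ref{th:geo}. Theorem \ref{th:geo} also gives $\Lambda_T(\mu)+C_\sharp m_T(\mu)^{1/2}\leq C(\cI_T(\mu)+\cI_T(\mu)^{1/2})$, so Theorem \ref{th:suf} yields sufficiency.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Let $\gamma>0$. If $\gamma^{p-1}\Lambda_0(\mu)>1$, then $\gamma\mu$ is not admissible by Theorem \ref{th:nec}. If $\gamma^{p-1}\Lambda_0(\mu)<1$, then $m_0(\mu)=0$, by assumption in case (i) and by \eqref{eq:mlog} in case (ii). So Theorem \ref{th:suf} applies to $\gamma\mu$ for small $T$.
\end{proof}

In the rest of the section, we work under the hypotheses of Corollary \ref{cor:sing}. Constants may depend on $M$, $z_0$, $\gamma$ and $A$, but not on $t$, $T$ or $f$. We have $Np/2=q$ and $N/(2q)=1/p$. Put
\[
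r(x):=d(z_0,x),\qquad K_0(\rho,t):=(4\pi t)^{-\frac N2}e^{-\frac{\rho^2}{4t}},\qquad
k:=t\int_{\R^N}K_0(|x|,t)^p\,dx=\frac{p^{-N/2}}{4\pi}.
\]

\begin{lemma}\label{lem:kernel}
The following hold as $t\to0$, uniformly in nonnegative finite measures $\nu$.
\begin{itemize}
\item[(i)] If $\nu$ is concentrated on $B(z_0,\sqrt t)$, then $t\|P_t\nu\|_p^p\leq k(1+C/\ell(t))\nu(M)^p$.
\item[(ii)] If $\nu$ is concentrated on $B(z_0,\sqrt t/\ell(t))$, then $t\|P_t\nu\|_p^p\geq(k-o(1))\nu(M)^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ell=\ell(t)$. By Minkowski's inequality, it is enough to prove (i) for a Dirac mass at $y\in B(z_0,\sqrt t)$. On $B:=B(y,\ell\sqrt t)$, the volume density in normal coordinates is $1+O(t\ell^2)$. So \eqref{eq:asym} gives
\[
\|K(\cdot,y,t)\|_{L^p(B)}\leq(k/t)^{\frac1p}\bigl(1+Ct\ell^2+Ct\ell^{\frac Np}\bigr).
\]
By \eqref{eq:gauss} and (V), the integral of $K^p$ over $M\setminus B$ is at most $\sup_{M\setminus B}K^{p-1}\leq Ct^{-1}e^{-\ell^2/C}$. This proves (i).

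For (ii), fix $R>0$. By \eqref{eq:asym}, $K(x,y,t)\geq(1-o(1))K_0(r(x),t)$ uniformly for $r(x)<R\sqrt t$ and $r(y)<\sqrt t/\ell$. Integrate in $y$, take the norm in $L^p(B(z_0,R\sqrt t))$, and let first $t\to0$ and then $R\to\infty$.
\end{proof}

The next lemma is the classical sharp Hardy inequality \cite{HLP} with a remainder. The remainder is what allows us to reach $\gamma=C_*$.

\begin{lemma}\label{lem:hardy}
For each $D>0$ and all sufficiently large $S$,
\[
\int_S^\infty\Bigl(1+\frac Ds\Bigr)F^p\,ds\leq p^p\int_S^\infty\Bigl(1-\frac Ds\Bigr)s^p|F'|^p\,ds
\]
for every locally absolutely continuous $F\geq0$ on $[S,\infty)$ with $F(s)=O(s^{-N/2})$.
\end{lemma}

\begin{proof}
Let $S>3D$. Since $F^p=O(s^{-q})$, integration by parts and Young's inequality give
\begin{align*}
p\int_S^\infty F^p\,ds&\leq p^2\int_S^\infty(s-3D)F^{p-1}|F'|\,ds\\
&\leq p^p\int_S^\infty\Bigl(1-\frac Ds\Bigr)s^p|F'|^p\,ds
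+(p-1)\int_S^\infty\Bigl(1-\frac{3D}s\Bigr)^q\Bigl(1-\frac Ds\Bigr)^{1-q}F^p\,ds.
\end{align*}
It remains to note that
\[
p-(p-1)\Bigl(1-\frac{3D}s\Bigr)^q\Bigl(1-\frac Ds\Bigr)^{1-q}=1+\frac{(3p-1)D}s+O(s^{-2}),
\]
which is at least $1+D/s$ for large $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
Suppose that $\mu=(\gamma U+A)\,dV_g$ near $z_0$. In geodesic polar coordinates, the image of $\mu$ under $x\mapsto s=\ell(r(x)^2)$ has, for large $s$, the density
\begin{equation}\label{eq:density}
\varrho(s)=b\,s^{-q}(1+O(s^{-1})),\qquad b:=2^{\frac N2}\Area(\bS^{N-1})\,\gamma.
\end{equation}
Using $\Area(\bS^{N-1})=2\pi^{N/2}/\Gamma(N/2)$, one checks that \eqref{eq:Cstar} is equivalent to
\begin{equation}\label{eq:b}
(p-1)\,k\,p^p\,b^{p-1}=(\gamma/C_*)^{p-1}.
\end{equation}

(i) By monotonicity in $\mu$, it is enough to verify \eqref{eq:cri} for $\mu=u_0\,dV_g$ with $u_0:=C_*U+A$, for bounded $f\geq0$ and a small $T$. Put
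\[
S:=\ell(T),\qquad F(s):=\int_{\{r^2<e^{-s}\}}f\,d\mu=O(s^{-\frac N2}).
\]
For $t<T$, split $f\mu$ into its parts on $\{r^2<t\}$ and $\{r^2\geq t\}$. Apply Lemma \ref{lem:kernel} (i) to the first part and the $L^p$ contraction property to the second. With $\ell=\ell(t)$, the convexity inequality $(x+y)^p\leq(1+1/\ell)^{p-1}x^p+(1+\ell)^{p-1}y^p$ gives
\[
\Bigl(1+\frac{C_\flat}\ell\Bigr)\|P_t(f\mu)\|_p^p
\leq\frac kt\Bigl(1+\frac C\ell\Bigr)F(\ell)^p+C\ell^{p-1}\int_{\{r^2\geq t\}}f^pu_0^{p-1}\,d\mu.
\]
Let $\tau(x):=\min\{r(x)^2,T\}$. Then $u_0^{p-1}\leq C\tau^{-1}\ell(\tau)^{-p}$ and $\int_0^\tau\ell(t)^{p-1}dt\leq C\tau\ell(\tau)^{p-1}$. Hence the left-hand side of \eqref{eq:cri} is at most
\begin{equation}\label{eq:split}
(p-1)k\int_S^\infty\Bigl(1+\frac{C_1}s\Bigr)F^p\,ds+\int_M\frac{C_1}{\ell(\tau)}f^p\,d\mu
\end{equation}
for some $C_1$ independent of $T$ and $f$.

Take $S\geq C_1$. By Jensen's inequality on geodesic spheres, \eqref{eq:density} and $q(p-1)=p$,
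\begin{align*}
\int_{\{r^2<T\}}\Bigl(1-\frac{C_1}{\ell(\tau)}\Bigr)f^p\,d\mu
&\geq\int_S^\infty\Bigl(1-\frac{C_1}s\Bigr)|F'|^p\varrho^{1-p}\,ds\\
&\geq b^{1-p}\int_S^\infty\Bigl(1-\frac Ds\Bigr)s^p|F'|^p\,ds
\end{align*}
with a constant $D\geq C_1$. By \eqref{eq:b}, $b^{1-p}=(p-1)kp^p$. So, by Lemma \ref{lem:hardy}, the last expression dominates the first term of \eqref{eq:split} when $T$ is small. On $\{r^2\geq T\}$ we have $C_1/\ell(\tau)\leq1$. Therefore \eqref{eq:split} is at most $\int_Mf^p\,d\mu$, and Theorem \ref{th:cri} applies.

(ii) We bound $\Lambda_T(\mu)$ from below. By monotonicity we may assume that $\mu=\gamma U\,dV_g$ near $z_0$. Fix $T>0$ and $0<\alpha<N/(2p)$, and let
\[
f:=\ell(r^2)^\alpha\,\mathbf 1_{\{r^2<e^{-S}\}},\qquad S\to\infty.
\]
By \eqref{eq:density}, $\int_Mf^p\,d\mu=(b+o(1))\int_S^\infty s^{\alpha p-q}\,ds$, which is finite. For $t=e^{-s}$ with $s>S$, the mass of $f\mu$ in $B(z_0,\sqrt t/\ell(t))$ is
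\[
\int_{s+2\log s}^\infty y^\alpha\varrho(y)\,dy=(b+o(1))\frac{s^{\alpha-\frac N2}}{N/2-\alpha}.
\]
Lemma \ref{lem:kernel} (ii) then gives
\[
\int_0^T\|P_t(f\mu)\|_p^p\,dt\geq\frac{kb^p-o(1)}{(N/2-\alpha)^p}\int_S^\infty s^{\alpha p-q}\,ds.
\]
Thus $\Lambda_T(\mu)\geq(p-1)kb^{p-1}(N/2-\alpha)^{-p}$. As $\alpha\uparrow N/(2p)$, we have $N/2-\alpha\to1/p$. By \eqref{eq:b}, $\Lambda_T(\mu)\geq(\gamma/C_*)^{p-1}>1$ for every $T>0$, and Theorem \ref{th:nec} rules out a solution.
\end{proof}

\appendix
\section{Comparison theorems}\label{sec:app}
We state the known results used above.

\subsection{Minimality of the heat kernel}
On any $M$, let $Z\geq0$ be of class $C^{2,1}$ on $M\times[a,b]$, and let $HZ\geq F\geq0$ with $F$ continuous. The maximum principle on a compact exhaustion gives
\begin{equation}\label{eq:min}
Z(t)\geq P_{t-a}Z(a)+\int_a^tP_{t-s}F(s)\,ds;
\end{equation}
see \cite[Chapter 8]{Gr09}. Under (R) we have $P_t1=1$. Applying \eqref{eq:min} to $\sup Y-Y$, we then see that a function $Y$ which is bounded above and satisfies $HY\leq0$ and $Y(a)\leq0$ is nonpositive.

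\subsection{Volume comparison}
Assume (R). If $\kappa r^2\leq1$ and $\lambda\geq1$, the Bishop--Gromov theorem gives
\begin{equation}\label{eq:vol}
|B(x,r)|\leq C(N)r^N,\qquad|B(x,\lambda r)|\leq\lambda^Ne^{N\lambda\sqrt\kappa\,r}|B(x,r)|.
\end{equation}
Under (V), it also gives $|B(x,r)|\geq c(N,\kappa,v_0)r^N$ for $r\leq1$.

\subsection{Estimates of the heat kernel}
Assume (R) and $\kappa t\leq1$. In \eqref{eq:gauss}--\eqref{eq:cont} the constants depend only on $N$. The Li--Yau estimates \cite{LY86}, \cite[Chapter 5]{SC02} state that
\begin{equation}\label{eq:gauss}
\frac{c\,\mathbf 1_{\{d(x,y)\leq3\sqrt t\}}}{|B(x,\sqrt t)|}\leq K(x,y,t)\leq\frac C{|B(x,\sqrt t)|}\exp\Bigl(-\frac{d(x,y)^2}{Ct}\Bigr)
\end{equation}
and
\begin{equation}\label{eq:harnack}
K(x,y,t)\leq CK(x,y',t')\quad\mbox{ if }d(y,y')\leq\sqrt t\mbox{ and }3t/2\leq t'\leq4t.
\end{equation}
For bounded $f$, assumed Lipschitz in the first inequality, the Bakry--\'Emery estimates \cite[Chapters 3 and 4]{BGL14} give
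\begin{equation}\label{eq:grad}
|\nabla P_tf|\leq e^{N\kappa t}P_t|\nabla f|,\qquad\|\nabla P_tf\|_\infty\leq Ct^{-\frac12}\|f\|_\infty.
\end{equation}
From $P_t1=1$, \eqref{eq:vol} and \eqref{eq:gauss} we also get
\begin{equation}\label{eq:cont}
\|P_tf-f\|_\infty\leq C\sqrt t\,\|\nabla f\|_\infty.
\end{equation}

Finally, each $z_0\in M$ has a neighborhood in which, for $0<t<1$,
\begin{equation}\label{eq:asym}
\bigl|K(x,y,t)-(4\pi t)^{-\frac N2}e^{-\frac{d(x,y)^2}{4t}}\bigr|\leq C(M,z_0)\,t^{1-\frac N2}.
\end{equation}
For closed $M$ this follows from the Minakshisundaram--Pleijel expansion \cite[Chapter VI]{Ch84}, whose leading coefficient is $1+O(d(x,y)^2)$. In general, embed a small ball around $z_0$ isometrically into a closed $N$-manifold. By \eqref{eq:gauss} and the maximum principle, both heat kernels differ near $z_0$ from the Dirichlet kernel of that ball by $O(e^{-c/t})$.

\end{document}
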